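\documentclass[twocolumn,amssymb,aps,prl]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{The limit of coherent light collection from linear ion crystals\\ and a single-beam scheme approaching it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference can steer the fluorescence of an ion string into a small aperture on the trap axis. An enhancement of 3.05 has been measured with nine ions, and limited axial compression was expected to prevent further gains beyond about ten. We determine the largest possible enhancement up to an additive constant. Over all ion numbers, axial potentials, excitation fields and internal states, it lies between $G$ and $G+4.92$, where $G=\lambda/[d_c(1-\cos\theta)]$, $\lambda$ is the wavelength, $\theta$ is the collection half-angle and $d_c$ is the ion spacing at the zigzag instability. A single harmonic potential suffices to approach $G$. We also construct an excitation by one beam that follows the local first Bragg angle of the string, and bound its performance including thermal motion. For weakly driven $^{40}$Ca$^+$ near the Doppler temperature, a numerical aperture of 0.07 and a radial frequency of 5~MHz, the enhancement exceeds 8.5 for nine and 20 for thirty harmonically trapped ions. It exceeds 45 for an equidistant string, against a limit of 71. All results are analytical.
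\end{abstract}

\maketitle

\section{Introduction}

The fraction of emitted photons that reaches a detector sets the speed of state readout and of remote entanglement generation with trapped ions. Deep mirrors~\cite{maiwald} and optical cavities~\cite{schupp} make this fraction large, but the trap must be built around them. With objectives at long working distance, overall efficiencies remain at the percent level~\cite{choi}. Interference of light from several ions~\cite{itano,wolf,araneda,obsil} offers another route. Porras and Cirac showed that a long periodic chain of spacing $d\gg\lambda$ sends a fraction of about $\lambda/2d$ of its emission into each diffraction cone~\cite{porras}. Phase-matched scattering has been observed from chains of neutral atoms~\cite{tamura}. High efficiencies are predicted for subwavelength chains~\cite{zhang} and for planar arrays coupled to shaped beams~\cite{solomons}. These schemes treat the emitter positions as free parameters. In an ion string, the Coulomb interaction makes the spacings large and usually unequal, and it leaves soft vibrational modes.

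The closest earlier work is that of Tran \emph{et al.}~\cite{tran}. They illuminated a $^{40}$Ca$^+$ string with a plane wave at $45^\circ$, collected light along the axis with numerical aperture ${\rm NA}\approx0.07$, and tuned the axial confinement. The measured enhancement of $3.05\pm0.09$ for nine ions is, to our knowledge, the largest reported for this geometry, and about 3.9 was predicted for five $^{138}$Ba$^+$ ions. Their simulations covered $n\le10$ ions and included equidistant strings and individually addressed phases. They found nearly linear growth up to $n=5$, and concluded that a harmonic trap cannot compress strings of more than about ten ions enough to gain further at ${\rm NA}>0.05$.

Here, we solve the optimization for an unrestricted ion number, up to an additive constant. We show that radial stability alone limits the enhancement, whatever the axial potential and the state of the ions. The limit is more than ten times the measured value, and a harmonic trap can approach it. We then give a single-beam excitation which phase-matches an unevenly spaced string and is only weakly affected by thermal motion. Closed-form bounds guarantee its performance for any given ion number.

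\section{Methods}

We consider $n$ ions of mass $m$ and charge $q$ with equilibrium positions $z_1<\dots<z_n$ on the trap axis. The trap is described by a radial pseudopotential of frequency $\omega_r$ and an arbitrary axial potential $V(z)$. With $C=q^2/(4\pi\epsilon_0m)$, we define the symmetric matrix $L$ by
\begin{equation}\label{eq:L}
y^{T}Ly=C\sum_{a<b}\frac{(y_a-y_b)^2}{|z_a-z_b|^3}.
\end{equation}
The squared frequencies of the radial and axial modes are the eigenvalues of $\omega_r^2-L$ and ${\rm diag}[V''(z_j)/m]+2L$, respectively. Stability of the linear string therefore requires $L\le\omega_r^2$. An infinite equidistant chain buckles into a zigzag at the spacing~\cite{fishman}
\begin{equation}\label{eq:dc}
d_c=\left[\frac{7\zeta(3)\,C}{2\omega_r^2}\right]^{1/3}.
\end{equation}

Any string whose gaps are all at least $d$ satisfies
\begin{equation}\label{eq:mu}
L\le\mu\omega_r^2,\quad L_{jj}\le\tfrac47\mu\omega_r^2,\quad \mu=(d_c/d)^3 .
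\end{equation}
To see this, replace $|z_a-z_b|$ by $|a-b|d$ in Eq.~(\ref{eq:L}) and extend $y$ by zeros to an infinite chain. Both steps can only increase the form. The resulting spectrum is $(2C/d^3)\sum_{r\ge1}(1-\cos r\kappa)/r^3$, with maximum $7\zeta(3)C/2d^3$ at $\kappa=\pi$~\cite{fishman}. The resulting diagonal element is $2\zeta(3)C/d^3$. In particular, the string is radially stable if $d\ge d_c$.

For the light we use the scalar far-field model of Ref.~\cite{tran}, with arbitrary complex dipole amplitudes $\varepsilon_j$. At an angle $\beta$ from the axis the field is
\begin{equation}
U(u)=\sum_j\varepsilon_je^{-ikuz_j},\qquad u=\cos\beta,
\end{equation}
where $k=2\pi/\lambda$. An aperture with ${\rm NA}=\sin\theta$ accepts an interval of $u$ with width $\delta=1-\cos\theta$ and center $u_0=1-\delta/2$. The solid angle is uniform in $u$, and we write $\langle\cdot\rangle$ for the average over the aperture. The enhancement over independent emitters is
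\begin{equation}\label{eq:P}
P_{\rm D,rel}=\frac{\langle|U|^2\rangle}{\sum_j|\varepsilon_j|^2}.
\end{equation}
For $|\varepsilon_j|=1$ this is the quantity simulated and measured in Ref.~\cite{tran}. It never exceeds $n$. For a general internal state, $\varepsilon_a^*\varepsilon_b$ is replaced by the expectation value of $\sigma_a^+\sigma_b^-$. This matrix is positive semidefinite and hence a sum of terms of the form $\varepsilon_a^*\varepsilon_b$. An upper bound valid for all $\varepsilon_j$ thus also covers entangled states, saturation and multiple scattering.

Motion is treated in the harmonic approximation by averaging over the displacements $\vec\xi_j$~\cite{itano,tran}. Each normal mode is thermal, with mean energy at most $E$. In each Cartesian direction, the covariance matrix of the displacements is then at most $E/m$ times the inverse of the corresponding mode matrix. For the lower bounds we assume weak elastic single scattering, as in the simulations of Ref.~\cite{tran}. We also take the excitation to be a plane wave across the wave packet of each ion.

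\section{Results}

{\em Limit on the enhancement.---} Let $P_{\max}$ be the supremum of $P_{\rm D,rel}$ over all amplitudes and all stable strings at rest, for given $\omega_r$ and NA. Our first result is
\begin{equation}\label{eq:main}
G\le P_{\max}\le G+\pi c_0,\qquad G=\frac{\lambda}{\delta\,d_c},
\end{equation}
where $c_0=4\pi^2/[21\zeta(3)]\approx1.564$, so that $\pi c_0<4.92$. The lower bound remains true if only harmonic axial potentials are allowed.

We begin the proof of the upper bound by limiting the ion density. Single gaps can be smaller than $d_c$, but long sections cannot be denser than $1/d_c$ on average. Take $M\ge2$ consecutive ions spanning a length $S$. Put $y_j=(-1)^j$ on these ions and $y_j=0$ elsewhere. The section contains $M-r$ pairs with index difference $r$. Their distances add up to at most $rS$, since each gap is counted at most $r$ times. Keeping only these pairs in $y^TLy\le M\omega_r^2$ and using the convexity of $t^{-3}$ gives
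\begin{equation}\label{eq:block}
M\omega_r^2\ge\frac{4C}{S^3}\sum_{r\ {\rm odd}}\frac{(M-r)_+^4}{r^3},
\end{equation}
where $t_+=\max(t,0)$. Bernoulli's inequality $(1-t)^{4/3}\ge1-4t/3$ implies $(M-r)_+^4/M\ge(M-4r/3)_+^3$. The weights $p_r=8/[7\zeta(3)r^3]$ on odd $r$ sum to one, and $\sum p_rr=\pi^2/[7\zeta(3)]$. Jensen's inequality then gives
\begin{equation}\label{eq:count}
\frac{S^3}{d_c^3}\ge\sum_{r\ {\rm odd}}p_r\Big(M-\frac{4r}{3}\Big)_+^3\ge(M-c_0)_+^3 .
\end{equation}
Thus any interval of length $S$ holds at most $S/d_c+c_0$ ions, for every axial potential.

We convert this count into an optical bound by a large-sieve argument in the manner of Refs.~\cite{gallagher,donoho}. For a collection mode $F(u)$ with $\langle|F|^2\rangle=1$, define its envelope on the axis,
\begin{equation}
f(z)=\langle F(u)\,e^{-ik(u-u_0)z}\rangle .
\end{equation}
Plancherel's theorem gives $\int|f|^2dz=\lambda/\delta$ and $\int|f'|^2dz\le(k\delta/2)^2\lambda/\delta$. By the Cauchy--Schwarz inequality,
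\begin{equation}\label{eq:dual}
|\langle FU\rangle|^2\le\sum_j|\varepsilon_j|^2\sum_j|f(z_j)|^2,
\end{equation}
with equality for $\varepsilon_j=f^*(z_j)e^{iku_0z_j}$.

The function $|f|^2$ is analytic and vanishes at infinity. The set where $|f|^2>t>0$ therefore consists of a finite number $\nu(t)$ of intervals, of total length $S(t)$. By Eq.~(\ref{eq:count}) it holds at most $S(t)/d_c+c_0\nu(t)$ ions. We integrate this over $t$ and note that $2\int\nu\,dt$ is the total variation of $|f|^2$:
\begin{align}
\sum_j|f(z_j)|^2&\le\frac1{d_c}\int|f|^2dz+c_0\int|ff'|\,dz\nonumber\\
&\le G+c_0\frac{k\delta}{2}\frac{\lambda}{\delta}=G+\pi c_0 .
\end{align}
Choosing $F\propto U^*$ in Eq.~(\ref{eq:dual}) proves the upper bound.

This bound is stable against motion. If the ions are displaced by at most $\rho_z$ axially and $\rho_r$ radially, then
\begin{equation}\label{eq:displaced}
P_{\rm D,rel}\le I_0(2k\rho_r{\rm NA})\,[G+\pi c_0+2\pi\rho_z/d_c],
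\end{equation}
where $I_\ell$ are the modified Bessel functions. The axial displacements only change $c_0$ to $c_0+2\rho_z/d_c$ in the count. A radial displacement $\rho_j$ multiplies the contribution of ion $j$ to the azimuthal harmonic $\ell$ of the field by $J_\ell(k\rho_j\sin\beta)$ and a phase. Each term in the power series of $J_\ell$ is a function of $\beta$ times a new amplitude for ion $j$, so the bound for ions on the axis applies to it. By the triangle inequality, the power in harmonic $\ell$ is at most $I_\ell(k\rho_r{\rm NA})^2$ times that bound. The identity $\sum_\ell I_\ell(t)^2=I_0(2t)$ then gives Eq.~(\ref{eq:displaced}).

{\em Reaching the limit in a harmonic potential.---} If $G\le1$, one ion already satisfies the lower bound in Eq.~(\ref{eq:main}). For $G>1$, choose any mode $F$ and match the amplitudes to it, as is usual for atomic arrays~\cite{manzoni}. Equality in Eq.~(\ref{eq:dual}) gives $P_{\rm D,rel}\ge\sum_j|f(z_j)|^2$. The numbers $f(jd_c)/G$ are the Fourier coefficients of $F$ on an interval of length $\lambda/d_c>\delta$, so Parseval's identity yields
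\begin{equation}\label{eq:parseval}
\sum_{j\in\mathbb Z}|f(jd_c)|^2=G .
\end{equation}
This is the weight of one diffraction cone of a periodic chain~\cite{porras}. It remains to show that a stable harmonic string contains an arbitrarily long, nearly periodic section of spacing $d_c$.

For an axial frequency $\omega_z$, write $z_j=lv_j$ with $l^3=C/\omega_z^2$~\cite{james}. The $v_j$ minimize $\frac12\sum_jv_j^2+\sum_{a<b}|v_a-v_b|^{-1}$. Stationarity under dilation shows that the minimum equals $\frac32\sum_jv_j^2$. A centered equidistant trial string of spacing $s$ has energy $n(n^2-1)s^2/24+n(H_n-1)/s$, where $H_n=\sum_{r=1}^n1/r$. Minimizing over $s$ bounds the rms length,
\begin{equation}\label{eq:rms}
z_{\rm rms}\le l\,s_n\sqrt{\frac{n^2-1}{12}},\qquad s_n^3=\frac{12(H_n-1)}{n^2-1}.
\end{equation}
Let $g$ be the smallest of the gaps $g_p=v_{p+1}-v_p$. Since $z_{\rm rms}\ge lg\sqrt{(n^2-1)/12}$, we also have $g\le s_n$.

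Next we make quantitative the extremal-gap argument of Georgakopoulos and Kolountzakis~\cite{gk}. Subtracting the equilibrium conditions of ions $p$ and $p+1$ gives
\begin{equation}\label{eq:D}
g_p=D_p\equiv\frac2{g_p^2}-\sum_{j\ne p,p+1}\Big[\frac1{X_j^2}-\frac1{(X_j+g_p)^2}\Big],
\end{equation}
where $X_j$ is the distance of ion $j$ from the nearer of the two. Take $p$ with $g_p=g$. Denote by $gt_r^\pm$ this distance for the $r$th further ion on either side, with $t_r^\pm=\infty$ if there is no such ion. Then $t_r^\pm\ge r$. The function $\chi(t)=t^{-2}-(t+1)^{-2}$ is strictly decreasing and $\sum_{r\ge1}\chi(r)=1$. Equation~(\ref{eq:D}) therefore becomes a sum of nonnegative terms,
\begin{equation}\label{eq:gap}
g^3=\sum_\pm\sum_{r\ge1}\big[\chi(r)-\chi(t_r^\pm)\big].
\end{equation}

As $n\to\infty$ we have $g\le s_n\to0$, so $t_r^\pm\to r$ for each fixed $r$. Choose $\omega_z$ such that $lg=d_c$. The string is stable by Eq.~(\ref{eq:mu}). With the origin at ion $p$, any fixed number of its neighbors converge to the points $jd_c$. Equation~(\ref{eq:parseval}) then gives $\liminf P_{\rm D,rel}\ge G$, which completes the proof of Eq.~(\ref{eq:main}). The mode $F$ was arbitrary, so the gain $G$ can be delivered into any one axially symmetric mode within the aperture, such as that of a fiber.

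Equation~(\ref{eq:gap}) also controls finite strings. The terms with $t_r^\pm=\infty$ alone add up to $p^{-2}+(n-p)^{-2}\ge8/n^2$. Every gap of a harmonic string is thus at least
\begin{equation}\label{eq:dmin}
d=2l\,n^{-2/3},\quad\text{for which}\quad\mu=\frac{7\zeta(3)}{16}\Big(\frac{n\omega_z}{\omega_r}\Big)^2 .
\end{equation}

{\em Single-beam excitation with thermal motion.---} We now consider a finite string, centered at $z=0$, whose gaps are all at least $d>\max(d_c,\lambda)$. Let $N(z)$ be a smooth increasing function with $N(z_j)=j$ and $N'(z_j)\le1/d$. A natural choice for $N'(z_j)$ is the inverse of the mean adjacent gap. We illuminate all ions equally with one beam whose phase along the axis is
\begin{equation}\label{eq:beam}
\psi(z)=ku_0z-2\pi N(z).
\end{equation}
At ion $j$, its wave vector $\vec k_j$ makes an angle $\alpha_j$ with the axis, where $\cos\alpha_j=u_0-\lambda N'(z_j)$. This is the first Bragg angle of the local spacing. It lies outside the aperture whenever that spacing is below $2\lambda/\delta$.

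For an equidistant string the beam is a plane wave. For a harmonic string its wavefront is smoothly curved, and no ion has to be addressed individually. Tran \emph{et al.} pointed out that smaller excitation angles reduce the sensitivity to motion~\cite{tran}. Equation~(\ref{eq:beam}) combines a small angle with exact phase matching of all ions.

The field emitted along the unit vector $\vec e$ is
\begin{equation}
U=\sum_je^{-ik(u-u_0)z_j}\,e^{i\vec K_j\cdot\vec\xi_j},\qquad\vec K_j=\vec k_j-k\vec e .
\end{equation}
Put $\tau=\delta+\lambda/d$. Then $|K_{j,z}|\le k\tau$. The azimuthal average and $\sin^2\gamma\le2(1-\cos\gamma)$ give
\begin{equation}
\langle K_{j,\perp}^2\rangle=k^2\big(\sin^2\alpha_j+\langle\sin^2\beta\rangle\big)\le2k^2\tau .
\end{equation}
Let $\sigma_r^2$ and $\sigma_z^2$ be the position variances in one radial direction and along the axis, averaged over the ions. We apply $\cos(a+b)\ge\cos a-b\sin a-b^2/2$ with $b=\vec K_j\cdot\vec\xi_j$, which has zero mean. The mean of ${\rm Re}\,U$ over the motion and the aperture is then at least $\sum_j\sinc(\pi\delta z_j/\lambda)-nw$, where $\sinc t=\sin t/t$ and
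\begin{equation}\label{eq:w}
w=k^2\big(\tau\sigma_r^2+\tfrac12\tau^2\sigma_z^2\big).
\end{equation}

As a function of $t^2$, $\sinc t$ has first and second derivatives $-j_1(t)/2t$ and $j_2(t)/4t^2$, where $j_{1,2}$ are spherical Bessel functions. It is thus decreasing and convex up to its global minimum at $t\approx4.49$. Continuing it by a constant gives a convex minorant, to which Jensen's inequality applies. Since the mean of $|U|^2$ is at least the squared mean of ${\rm Re}\,U$, we obtain our second result,
\begin{equation}\label{eq:lower}
P_{\rm D,rel}\ge n\,(\sinc x-w)^2,\qquad x=\frac{\pi\delta z_{\rm rms}}{\lambda}.
\end{equation}
It holds when $x\le\pi$ and $w\le\sinc x$, also with $x$ and $w$ replaced by upper bounds that meet these conditions. For ions at rest with spacing $d_c$, it gives $P_{\rm D,rel}\ge0.75\,n$ for all $n\le G$.

It remains to bound the variances. For $0\le t\le\mu$ we have $(1-t)^{-1}\le1+t/(1-\mu)$. Applying this to $L/\omega_r^2$ and using Eq.~(\ref{eq:mu}) gives
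\begin{equation}\label{eq:sr}
\sigma_r^2\le\frac{E}{m\omega_r^2}\Big[1+\frac{4\mu}{7(1-\mu)}\Big],
\end{equation}
which includes the softening of the zigzag mode.

In a harmonic trap, every axial mode other than the center of mass has frequency $\omega\ge\sqrt3\,\omega_z$, the breathing frequency~\cite{james}. Indeed, such a mode changes the gaps by amounts $e_p$ obeying
\begin{equation}
\frac{\omega^2}{\omega_z^2}\,e_p=e_p-\sum_ie_i\frac{\partial D_p}{\partial g_i}.
\end{equation}
By Eq.~(\ref{eq:D}), $D_p$ increases with every $g_{i\ne p}$ and is homogeneous of degree $-2$. Choose the sign of the mode and the index $p$ so that $e_p/g_p$ is maximal and positive. Euler's relation then bounds the sum from above by $-2D_pe_p/g_p=-2e_p$, which proves the claim. Summing over the modes gives
\begin{equation}\label{eq:szh}
\sigma_z^2\le\frac{E}{m\omega_z^2}\,\frac{n+2}{3n}\qquad\text{(harmonic)}.
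\end{equation}

Equidistant strings can be formed in shaped axial potentials~\cite{lin,johanning}. For them $z_{\rm rms}=d\sqrt{(n^2-1)/12}$. The Coulomb force increases from ion to ion, since $D_p\propto p^{-2}+(n-p)^{-2}>0$, so we may take $V$ convex. The axial mode matrix is then at least $2L$. Keeping nearest neighbors only gives $2y^TLy\ge2C(y_a-y_b)^2/(|a-b|d^3)$. The variance of $\xi_{a,z}-\xi_{b,z}$ is therefore at most $E|a-b|d^3/(2mC)$. Here $\vec K_j$ is the same for all ions, so a common displacement drops out of $|U|$ and $\sigma_z$ may be measured from the center of mass. Summing the pair variances and dividing by $n^2$ gives
\begin{equation}\label{eq:sze}
\sigma_z^2\le\frac{E\,n\,d^3}{12\,mC}\qquad\text{(equidistant)}.
\end{equation}

\begin{table}[t]
\caption{Lower bounds on the enhancement from Eq.~(\ref{eq:lower}) for $^{40}$Ca$^+$ at ${\rm NA}=0.07$ and $E/k_B\approx0.59$~mK. Frequencies are in MHz and $d$ is in $\mu$m. Harmonic rows use Eqs.~(\ref{eq:rms}), (\ref{eq:dmin}), (\ref{eq:sr}) and (\ref{eq:szh}). Equidistant rows (eq.) use Eqs.~(\ref{eq:sr}) and (\ref{eq:sze}). The values of $x$ and $w$ are rounded up and the last column is rounded down.}
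\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\omega_r/2\pi$&$\omega_z/2\pi$&$n$&$d$&$\mu$&$x$&$w$&$P_{\rm D,rel}\ge$\\
\hline
2.2&0.300& 9&4.59&0.79&0.324&0.060& 7.6\\
2.2&0.125&20&4.83&0.68&0.852&0.096&12.3\\
2.2&eq.  &40&4.70&0.74&1.054&0.048&24.1\\
5.0&0.600& 9&2.89&0.61&0.204&0.017& 8.5\\
5.0&0.210&30&2.61&0.83&0.724&0.094&20.2\\
5.0&eq.  &75&2.60&0.84&1.093&0.032&45.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Enhancements for $^{40}$Ca$^+$.---} We evaluate these formulas for the parameters of Ref.~\cite{tran}: $\lambda=397$~nm, $\delta=2.453\times10^{-3}$ and $C=3.477\times10^{-3}$~m$^3$s$^{-2}$. That work used $\omega_r/2\pi=2.2$~MHz in the experiment and 5~MHz in the simulations. The corresponding spacings are $d_c=4.25$ and $2.46~\mu$m, and Eq.~(\ref{eq:main}) reads
\begin{equation}
38.1<P_{\max}<43.1,\qquad65.8<P_{\max}<70.9,
\end{equation}
respectively. Displacements up to $\rho_z=0.5~\mu$m and $\rho_r=0.15~\mu$m raise the upper limits by less than 5\%.

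Table~\ref{tab} lists the guaranteed enhancements for $\sqrt{E/m}=0.35$~m/s, slightly above the Doppler limit. All listed strings are stable, since $\mu<1$. The first row uses a nine-ion crystal within the range of trap settings scanned in Ref.~\cite{tran}, and changing the illumination gives at least 7.6. The second and fifth rows use a single harmonic potential and exceed what any string of ten ions could provide. The equidistant rows need only a plane wave, at $\alpha\approx24^\circ$ and $32^\circ$. The last row reaches 64\% of the upper limit with thermal motion included.

In the normalization of Ref.~\cite{tran}, the collection efficiency is $P_{\rm D}=\delta P_{\rm D,rel}/2$. The enhancements 20.2 and 45.6 correspond to 2.5\% and 5.6\%, compared with 0.37\% for 3.05. A single isotropic emitter would need ${\rm NA}=0.31$ and $0.46$ to match them. As ${\rm NA}\to0$, both bounds in Eq.~(\ref{eq:main}) give the same optimal efficiency,
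\begin{equation}
P_{\rm D}^{\max}\to\frac{\lambda}{2d_c}\propto\lambda\,(m\omega_r^2)^{1/3}.
\end{equation}
This normalization neglects interference in the total flux, which is a small effect. For gaps of at least $d$, the Montgomery--Vaughan theorem~\cite{mv} gives $\frac12\int_{-1}^1|U|^2du=(1+\vartheta\lambda/2d)\sum_j|\varepsilon_j|^2$ with $|\vartheta|\le1$. Equation~(\ref{eq:block}) with $M=2$ shows that all gaps exceed $0.78\,d_c$. The total flux thus changes by at most 6\% and 11\% at the two radial frequencies.

The table applies to weak, detuned excitation, where saturation and rescattering are negligible. The measured value of 3.05 also includes about 38\% of inelastic light and 13\% of metastable population~\cite{tran}. A rough comparison at that drive strength follows from the model $1+f_{\rm coh}(P_{\rm D,rel}-1)$ of Ref.~\cite{tran}. Taking $f_{\rm coh}=0.62\times0.87$ turns the values 7.6, 20.2 and 45.6 into about 4.6, 11 and 25. These three numbers are estimates and are not part of the derived bounds.

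\section{Conclusions}

The zigzag instability fixes how much light a linear ion crystal can send into an axial aperture. The optimal enhancement equals $\lambda/[d_c(1-\cos\theta)]$ to within an additive 4.92. No axial potential or entangled state can exceed this range, and a long string in a harmonic trap approaches it. The saturation near ten ions found for fixed-angle plane waves is therefore not a limit of the harmonic trap itself.

One beam following the local first Bragg angle recovers a large part of the optimum without sub-Doppler cooling. At ${\rm NA}=0.07$ it gives enhancements above 20 in a harmonic trap and above 45 for an equidistant string. These are predictions within the scalar scattering model with harmonic motion, and they await an experimental test. The exact optimum at finite temperature remains open. Substantially larger efficiencies at small axial apertures require a longer wavelength, stiffer radial confinement, additional mirrors, or crystals of higher dimension.

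\end{document}
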